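\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\md}[1]{\ \mathrm{mod}\,(#1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}

\numberwithin{equation}{section}

\begin{document}

\title[Four prime factors suffice]{Four prime factors suffice in the hyperbolic prime number theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the matrices in $\SL(\Z)$ whose squared norm is at most $X$ and lies in a given residue class, with an error $O(X^{2/3+\eps})$ that is independent of the class and of the modulus. It follows that the squared norm has at most four prime factors for $\gg X/\log X$ of the matrices of squared norm at most $X$.
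\end{abstract}
\maketitle

\section{Introduction}

The orbit of $i$ under the modular group $\Gamma=\SL(\Z)$ in the upper half-plane $\mathbb{H}$ is naturally ordered by the integers
$$
\|\gamma\|^2=a^2+b^2+c^2+d^2=2\cosh\dist(i,\gamma i),\qquad \gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma.
$$
Let $N(n)$ be the number of $\gamma\in\Gamma$ with $\|\gamma\|^2=n$. Selberg showed that
\begin{equation}
\sum_{n\le X}N(n)=6X+O(X^{2/3}),
\label{eq:selberg}
\end{equation}
see \cite[Ch.~12]{Iwa02}. Friedlander--Iwaniec \cite{FI09} asked how often $\|\gamma\|^2$ is prime. Their hyperbolic prime number theorem reads
\begin{equation}
\sum_{p\le X}N(p)\asymp\frac{X}{\log X}.
\label{eq:hpnt}
\end{equation}
Its upper bound is unconditional, but the lower bound assumes a level of distribution for the primes close to that of the Elliott--Halberstam conjecture. The usual heuristic predicts that the sum is asymptotic to $6\mathfrak{S}X/\log X$, where
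$$
\mathfrak{S}=\frac43\prod_{p>2}\left(1-\frac{p-\chi(p)}{p(p+\chi(p))}\right)\left(1-\frac1p\right)^{-1}
$$
and $\chi$ is the non-principal character modulo $4$.

Unconditional results are available for almost primes. Sedunova \cite{Sed26} recently obtained the lower bound in \eqref{eq:hpnt} with the primes replaced by square-free integers having at most seven prime factors. See \cite[\S1]{Sed26} also for related work of Shparlinski--Xiao, who order the matrices by their largest entry. We do not settle the problem for primes, but we bring the number of prime factors down to four.

\begin{thm}\label{thm:four}
As $X\to\infty$, we have
$$
\sum_{\substack{n\le X\\ \omega(n)\le4}}\mu^2(n)N(n)\ge(12\log3+o(1))\,\mathfrak{S}\frac{X}{\log X}.
$$
\end{thm}

The sieve that we use is standard, and the gain comes entirely from the distribution of $N(n)$ in arithmetic progressions. Let $\nu(m;q)$ be the proportion of $g\in\SL(\Z/q\Z)$ with $\|g\|^2\equiv m\md{q}$. In what follows, $\eps>0$ is arbitrary and may change from line to line, and implied constants depend at most on $\eps$.

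\begin{thm}\label{thm:AP}
Let $m\in\Z$, $q\in\mathbb{N}$, and $X\ge1$. Then, we have
$$
\sum_{\substack{n\le X\\ n\equiv m\md{q}}}N(n)=6\nu(m;q)X+O(X^{2/3+\eps}).
$$
\end{thm}

In other words, the exponent in \eqref{eq:selberg} survives an arbitrary congruence condition. We impose no restriction on the shape of $q$, and we allow the degenerate classes with $(m^2-4,q)>1$.

For $n\equiv3\md{4}$, one has $2N(n)=r(n-2)r(n+2)$, where $r$ counts representations as a sum of two squares. On the multiples of an odd number $d$, this sequence was summed with error $O(X^{11/12+\eps})$ in \cite[Lem.~4.2]{FI09}, and with error $O(d^{-1/2}X^{11/12+\eps}+X^{1/2+\eps})$ in \cite[Lem.~2]{Sed26}. The resulting exponents of distribution are $\frac1{12}$ and $\frac16$. Theorem \ref{thm:AP} gives $\frac13$, and hence proves Hypothesis $R(\theta)$ of \cite{Sed26} for $\theta=\frac13$. We note two further consequences. The first of them was obtained with the exponent $\frac{11}{12}$ in \cite[Thm~1]{Sed26}.

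\begin{cor}\label{cor:sqfree}
We have
$$
\sum_{n\le X}\mu^2(n)N(n)=6X\prod_p\big(1-\nu(0;p^2)\big)+O(X^{5/6+\eps})
$$
and
$$
\sum_{p\le X}N(p)\le(36+o(1))\,\mathfrak{S}\frac{X}{\log X}.
$$
\end{cor}

The earlier estimates open one factor $r(n\pm2)$ and appeal to the distribution of the other in arithmetic progressions. We work instead with the spectral theory of the group $\Gamma_q$ of matrices that are orthogonal modulo $q$. A residue class of $\|\gamma\|^2$ is a union of $O(q^{1+\eps})$ cosets of this group, and we keep these together when applying Cauchy--Schwarz. This way of handling many orbits at once is due to Grimmelt--Merikoski \cite{GM24}, who used it for correlations of the divisor function with periodic weights.

The exceptional eigenvalues need more care. Inserting the Kim--Sarnak bound \cite{Kim03} directly leads only to the exponent of distribution $\frac{25}{96}$. We combine it with density estimates derived from a count of lattice points, in the manner of Huxley \cite{Hux86} and Sarnak--Xue \cite{SX91}. For our union of cosets, the required count is that of the common points of two circles modulo $q$. We bound it for all moduli and all radii, and the outcome is strong enough to absorb the exceptional spectrum completely.

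Finally, three prime factors would follow from Greaves' weighted sieve \cite[Ch.~5]{Gre01} if the exponent of distribution could be raised to about $0.342$. Passing $\frac13$, however, appears to require cancellation between different automorphic forms, as does a power saving in \eqref{eq:selberg}.

\subsection{Overview}
The group $\Gamma_q$ and the relevant cosets are described in \S\ref{sec:cosets}, and the counting problems are solved in \S\ref{sec:count}. These counts are turned into mean value estimates for automorphic forms in \S\ref{sec:maass}. We prove Theorem \ref{thm:AP} in \S\ref{sec:AP} and deduce Theorem \ref{thm:four} and Corollary \ref{cor:sqfree} in \S\ref{sec:sieve}.

\section{Residue classes and cosets}\label{sec:cosets}

If $\gamma\in\Gamma$ has entries $a,b,c,d$ and $\|\gamma\|^2=n$, then
\begin{equation}
(a+d)^2+(b-c)^2=n+2,\qquad (a-d)^2+(b+c)^2=n-2.
\label{eq:twosquares}
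\end{equation}
The divisor bound therefore gives
\begin{equation}
N(n)\le r(n+2)r(n-2)\ll n^{\eps}.
\label{eq:divisor}
\end{equation}
By choosing representatives in $[0,q)^2$, it also gives, for every $\Delta\in\Z$,
\begin{equation}
\#\{\xi\in(\Z/q\Z)^2:\xi\cdot\xi\equiv\Delta\}\le\sum_{\substack{0\le l<2q^2\\ l\equiv\Delta\md{q}}}r(l)\ll q^{1+\eps}.
\label{eq:circle}
\end{equation}

\subsection{The group $\Gamma_q$}
Let
$$
\Gamma_q=\{\gamma\in\Gamma:\gamma^{T}\gamma\equiv I\md{q}\}=\{\gamma\in\Gamma:a\equiv d,\ b\equiv-c\md{q}\}.
$$
This group contains $-I$ and the principal congruence subgroup of level $q$. Two matrices $\sigma,\sigma'\in\Gamma$ lie in the same coset of $\Gamma_q\backslash\Gamma$ if and only if $\sigma^T\sigma\equiv\sigma'^T\sigma'\md{q}$. As $\|\sigma\|^2=\tr(\sigma^T\sigma)$, the set
$$
\cT_m=\{\sigma\in\Gamma_q\backslash\Gamma:\|\sigma\|^2\equiv m\md{q}\}
$$
is well-defined.

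To a symmetric matrix $P=\left(\begin{smallmatrix}A&B\\B&C\end{smallmatrix}\right)$, we attach the vector $\xi(P)=(A-C,2B)$. Then,
\begin{equation}
\xi(P)\cdot\xi(P)=(\tr P)^2-4\det P,\qquad 2\tr(PP')=\tr P\,\tr P'+\xi(P)\cdot\xi(P').
\label{eq:xi}
\end{equation}
Modulo $q$, the trace and $\xi(P)$ determine $2A$ and $2B$, and so leave at most four choices for $P$. Hence, the map
\begin{equation}
\cT_m\to\{\xi\in(\Z/q\Z)^2:\xi\cdot\xi\equiv m^2-4\},\qquad\sigma\mapsto\xi(\sigma^T\sigma),
\label{eq:map}
\end{equation}
is at most four-to-one.

\subsection{Evaluation of the densities}
Reduction from $\Gamma$ to $\SL(\Z/q\Z)$ is surjective, so that
\begin{equation}
\nu(m;q)=\frac{|\cT_m|}{[\Gamma:\Gamma_q]}.
\label{eq:density}
\end{equation}
By the Chinese remainder theorem, $\nu(m;q)$ is multiplicative in $q$.

\begin{lem}\label{lem:density}
We have $|\cT_m|\ll q^{1+\eps}$ and $\nu(m;q)\ll q^{-1+\eps}$. Furthermore, $\nu(0;2)=\frac13$, and for an odd prime $p$,
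$$
\nu(0;p)=\frac{p-\chi(p)}{p(p+\chi(p))}.
$$
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:circle} and \eqref{eq:map}. The image of $\Gamma_q$ modulo $q$ is parametrised by the solutions of $a^2+b^2\equiv1$, so it has $O(q^{1+\eps})$ elements. Since $|\SL(\Z/q\Z)|\gg q^3$, we get $[\Gamma:\Gamma_q]\gg q^{2-\eps}$, and the second bound follows.

Exactly two of the six elements of $\SL(\Z/2\Z)$ have an even number of non-zero entries. Now let $q=p$ be odd. A circle $a^2+b^2\equiv\Delta\not\equiv0$ has $p-\chi(p)$ points, whence $[\Gamma:\Gamma_p]=p(p+\chi(p))$. The congruence $AC\equiv1+B^2$ has $p(p-1)+p(1+\chi(p))$ solutions, which is the same number. Thus, the cosets correspond bijectively to the symmetric matrices of determinant one. Those of trace zero are given by $A^2+B^2\equiv-1$, so $|\cT_0|=p-\chi(p)$.
\end{proof}

\section{Bounds for intersection numbers}\label{sec:count}

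For a subset $\cS\subseteq\Gamma_q\backslash\Gamma$ and $\gamma\in\Gamma$, we put
$$
\cI_{\cS}(\gamma)=\#\{\sigma\in\cS:\sigma\gamma\in\cS\}.
$$
When $\cS=\cT_m$, this is the number of common points of two circles modulo $q$. We shall show that it is essentially bounded on average over $\gamma$. We write $v$ for the $p$-adic valuation and give $\Z_p$ volume one.

\begin{lem}\label{lem:roots}
Let $0\ne F\in\Z_p[t]$ have degree at most two, and let $c$ be the least valuation of its coefficients. Then, for every integer $l$,
$$
\vol\{t\in\Z_p:v(F(t))\ge l\}\le2p^{(c-l)/2}.
$$
\end{lem}

\begin{proof}
After dividing by $p^c$, we may suppose that $c=0$, and then that $l\ge1$. Suppose the set contains three points whose pairwise differences have valuation less than $l/2$. Lagrange interpolation at these points shows that every coefficient of $F$ has positive valuation, a contradiction. Hence, the set is covered by two balls of volume at most $p^{-l/2}$.
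\end{proof}

\begin{lem}\label{lem:line-circle}
Let $q\in\mathbb{N}$, $\Delta,b\in\Z$, and $0\ne\eta\in\Z^2$. Put $D=\Delta\,(\eta\cdot\eta)-b^2$. Then,
$$
\#\{\xi\in(\Z/q\Z)^2:\xi\cdot\xi\equiv\Delta,\ \xi\cdot\eta\equiv b\}\ll q^{\eps}(q^2,D)^{1/2}.
$$
\end{lem}

\begin{proof}
The count is multiplicative in $q$ and $17^{\omega(q)}\tau(q)\ll q^\eps$. It is therefore enough to prove the bound $17k\,(p^{2k},D)^{1/2}$ for $q=p^k$ with $k\ge1$. Let $\mathcal{A}\subseteq\Z_p^2$ be the set on which both congruences hold, so that the count equals $p^{2k}\vol(\mathcal{A})$.

Put $H=\eta\cdot\eta\neq0$ and $w(\xi)=\xi_1\eta_2-\xi_2\eta_1$. The map $\Psi(\xi)=(\xi\cdot\xi,\xi\cdot\eta)$ has Jacobian determinant $2w(\xi)$, and
\begin{equation}
w(\xi)^2=H\,(\xi\cdot\xi)-(\xi\cdot\eta)^2.
\label{eq:lagrange}
\end{equation}
As $H\ne0$, the vector $\xi$ is determined by $\xi\cdot\eta$ and $w(\xi)$. Thus, $\Psi$ is at most two-to-one.

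Let $\mathcal{A}_l$ be the part of $\mathcal{A}$ on which $v(w(\xi))=l$. By \eqref{eq:lagrange}, every point of $\Psi(\mathcal{A}_l)$ has the form $(\Delta+p^ks,b+p^kt)$ with $s,t\in\Z_p$ and $v(F(s,t))=2l$, where
$$
F(s,t)=D+p^kHs-2p^kbt-p^{2k}t^2.
$$
Let $c$ be the least valuation of the four coefficients of $F$, and note that $p^c\mid(p^{2k},D)$. If $v(p^kH)=c$, we fix $t$ and regard $F$ as a polynomial in $s$. If $v(p^kH)>c$, we fix $s$ and regard it as a polynomial in $t$. In both cases, the least valuation of the coefficients remains $c$. By Lemma \ref{lem:roots}, the admissible pairs $(s,t)$ have volume at most $2p^{c/2-l}$. The $p$-adic change of variables formula \cite[\S7.4]{Igu00} now gives
$$
|2|_p\,p^{-l}\vol(\mathcal{A}_l)\le2\vol(\Psi(\mathcal{A}_l))\le4p^{c/2-l-2k}.
$$
Hence, $p^{2k}\vol(\mathcal{A}_l)\le8p^{c/2}$ for every $l$.

Let $j=\min\{v(\eta_1),v(\eta_2)\}$. The linear form $p^{-j}w$ is primitive. Therefore, $\mathcal{A}_l$ is empty for $l<j$, and the set on which $v(w(\xi))\ge j+2k$ has volume $p^{-2k}$. Altogether,
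$$
p^{2k}\vol(\mathcal{A})\le16k\,p^{c/2}+1\le17k\,p^{c/2}.
$$
\end{proof}

\begin{cor}\label{cor:counts}
Let $m\in\Z$, $q\in\mathbb{N}$, and $Z\ge1$. Then,
$$
\sum_{\substack{\gamma\in\Gamma_q\\ \|\gamma\|\le Z}}\frac1{\|\gamma\|}\ll Z^{\eps}\left(1+\frac{Z}{q^2}\right)
\qquad\text{and}\qquad
\sum_{\substack{\gamma\in\Gamma\\ \|\gamma\|\le Z}}\frac{\cI_{\cT_m}(\gamma)}{\|\gamma\|}\ll(qZ)^{\eps}(q+Z).
$$
\end{cor}

\begin{proof}
For $\gamma\in\Gamma_q$, the second identity in \eqref{eq:twosquares} shows that $\|\gamma\|^2=2+q^2l$ with an integer $l\ge0$. Summing over $l\le Z^2/q^2$ with the help of \eqref{eq:divisor} gives the first bound.

For the second bound, let $\|\gamma\|^2=n$. The four matrices with $n=2$ contribute $O(|\cT_m|)=O(q^{1+\eps})$. Suppose that $n>2$ and put $\eta=\xi(\gamma\gamma^T)$, so that $\eta\cdot\eta=n^2-4\ne0$. We have $\|\sigma\gamma\|^2=\tr(\sigma^T\sigma\,\gamma\gamma^T)$. Thus, if $\sigma$ and $\sigma\gamma$ both lie in $\cT_m$, then by \eqref{eq:xi} the vector $\xi=\xi(\sigma^T\sigma)$ satisfies
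$$
\xi\cdot\xi\equiv m^2-4,\qquad\xi\cdot\eta\equiv m(2-n)\md{q}.
$$
We apply Lemma \ref{lem:line-circle} with
$$
D=(m^2-4)(n^2-4)-m^2(n-2)^2=-4(n-2)(n+2-m^2).
$$
Since the map \eqref{eq:map} is at most four-to-one, we obtain
$$
\cI_{\cT_m}(\gamma)\ll q^{\eps}(q^2,n-2)^{1/2}(q^2,n+2-m^2)^{1/2}.
$$
For $U\ge1$, sorting $n$ according to the divisors of $q^2$ yields
$$
\sum_{2<n\le U^2}(q^2,n-2)\le\tau(q^2)U^2,\qquad\sum_{2<n\le U^2}(q^2,n+2-m^2)\le\tau(q^2)(U^2+q^2).
$$
By Cauchy--Schwarz and \eqref{eq:divisor}, the range $U/2<\|\gamma\|\le U$ contributes $\ll(qU)^{\eps}(q+U)$. It remains to sum over dyadic $U\le Z$.
\end{proof}

\section{Maa{\ss} forms}\label{sec:maass}

\subsection{The spectrum of $\Gamma_q$}
With respect to the measure $y^{-2}dx\,dy$, the quotient $\Gamma_q\backslash\mathbb{H}$ has volume $\frac\pi3[\Gamma:\Gamma_q]$. Its $L^2$-space is spanned by an orthonormal basis $f_j$ of the discrete spectrum and by the Eisenstein series $E_{\mathfrak{a}}(\cdot,\frac12+it)$, see \cite[Thm~7.3]{Iwa02}. We abbreviate
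$$
\int G(f)\,df=\sum_jG(f_j)+\sum_{\mathfrak{a}}\frac1{4\pi}\int_{-\infty}^{\infty}G\big(E_{\mathfrak{a}}(\cdot,\tfrac12+it)\big)\,dt
$$
and write $\frac14+t_f^2$ for the Laplace eigenvalue of $f$. The constant function has $t_f=i/2$. Any other $f$ with $t_f\notin\mathbb{R}$ is called \emph{exceptional}. As $\Gamma_q$ is a congruence subgroup, the exceptional $f$ are cusp forms, and Kim--Sarnak \cite[App.~2]{Kim03} proved that they satisfy
\begin{equation}
|t_f|\le\vartheta:=\tfrac7{64}.
\label{eq:KS}
\end{equation}
We shall only use that $\vartheta\le\frac16$. For $\cS\subseteq\Gamma_q\backslash\Gamma$, we put
$$
f(\cS)=\sum_{\sigma\in\cS}f(\sigma i).
$$

\subsection{Transform estimates}
Let $B(z,\rho)$ be the hyperbolic disc of radius $\rho$ about $z$, and let $V_\rho=2\pi(\cosh\rho-1)$ be its area. The integral of a Laplace eigenfunction $f$ over $B(z,\rho)$ equals $h_\rho(t_f)f(z)$, see \cite[\S1.8]{Iwa02}. Testing this on $y^{1/2+it}$ gives
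$$
h_\rho(t)=4\sqrt2\int_0^\rho\sqrt{\cosh\rho-\cosh u}\,\cos(tu)\,du.
$$
In particular, $h_\rho$ is real on the spectrum and $h_\rho(i/2)=V_\rho$. The following bounds are classical.

\begin{lem}\label{lem:transform}
For $\rho>0$, $t\in\mathbb{R}$, and $0\le s\le\frac12$, we have
\begin{align}
h_\rho(t)&\ll(\sinh\rho)^{1/2}\min\{\rho,|t|^{-1}\}^{3/2},\label{eq:h-upper}\\
h_\rho(t)&\gg\rho^2&&\text{if }|t|\le1/\rho,\label{eq:h-lower}\\
e^{(1/2+s)\rho}\ll h_\rho(is)&\ll\rho\,e^{(1/2+s)\rho}&&\text{if }\rho\ge1.\label{eq:h-exc}
\end{align}
\end{lem}

\begin{proof}
The function $\phi(u)=\sqrt{\cosh\rho-\cosh u}$ is decreasing and concave on $[0,\rho]$, and
$$
\tfrac12(\rho^2-u^2)\le\phi(u)^2\le(\rho-u)\sinh\rho.
$$
This proves \eqref{eq:h-upper} and \eqref{eq:h-lower} for $|t|\le1/\rho$. For $t>1/\rho$, we integrate by parts and split the integral of $\phi'(u)\sin(tu)$ at $u_0=\rho-1/t$. The part beyond $u_0$ is at most $\phi(u_0)$ in absolute value. By the second mean value theorem and concavity, the other part is at most $2|\phi'(u_0)|/t\le2\phi(u_0)$. Hence, $h_\rho(t)\ll\phi(u_0)/t$, which gives \eqref{eq:h-upper}. Lastly, \eqref{eq:h-exc} holds because $\phi\le e^{\rho/2}$ throughout, while $\phi\gg e^{\rho/2}$ on $[\rho-1,\rho-\frac12]$.
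\end{proof}

\subsection{Pre-trace formula}
For $\gamma\in\Gamma$, let $L_{\rho,\rho'}(\gamma)$ be the area of $B(i,\rho)\cap B(\gamma i,\rho')$.

\begin{prop}[Pre-trace formula]\label{prop:pretrace}
Let $\cS,\cS'\subseteq\Gamma_q\backslash\Gamma$ and $\rho,\rho'>0$. Then, we have
$$
\sum_{\gamma\in\Gamma}\#\{\sigma\in\cS:\sigma\gamma\in\cS'\}\,L_{\rho,\rho'}(\gamma)=2\int h_\rho(t_f)h_{\rho'}(t_f)\overline{f(\cS)}f(\cS')\,df,
$$
and the right-hand side converges absolutely.
\end{prop}

\begin{proof}
Fix representatives for the cosets. The function
$$
K_{\cS,\rho}(z)=\sum_{\sigma\in\cS}\ \sum_{\lambda\in\Gamma_q/\{\pm I\}}\mathbf{1}_{B(\sigma i,\rho)}(\lambda z)
$$
is bounded and compactly supported on $\Gamma_q\backslash\mathbb{H}$. Unfolding shows that $\langle K_{\cS,\rho},f\rangle=h_\rho(t_f)\overline{f(\cS)}$ and that
$$
2\langle K_{\cS,\rho},K_{\cS',\rho'}\rangle=\sum_{\sigma\in\cS}\sum_{\sigma'\in\cS'}\sum_{\lambda\in\Gamma_q}L_{\rho,\rho'}(\sigma^{-1}\lambda\sigma').
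$$
For fixed $\sigma$, the product $\sigma^{-1}\lambda\sigma'$ runs exactly once through those $\gamma\in\Gamma$ for which $\sigma\gamma\in\cS'$. The claim is thus Parseval's identity.
\end{proof}

\subsection{Bounds on point values}
When $\cS=\cS'$ and $\rho=\rho'$, every term on the spectral side is non-negative. We first take a small radius.

\begin{prop}\label{prop:tempered}
Let $\cS\subseteq\Gamma_q\backslash\Gamma$ and $T\ge1$. Then,
$$
\int_{t_f\in[-T,T]}|f(\cS)|^2\,df\ll T^2|\cS|.
$$
\end{prop}

\begin{proof}
Use Proposition \ref{prop:pretrace} with $\rho=\rho'=1/T$. On the geometric side, only $O(1)$ matrices $\gamma$ occur, and each contributes at most $|\cS|V_\rho\ll|\cS|T^{-2}$. On the spectral side, $h_\rho(t_f)^2\gg T^{-4}$ in the stated range by \eqref{eq:h-lower}.
\end{proof}

\subsection{Density estimates for exceptional forms}
A large radius gives additional weight to the exceptional forms.

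\begin{prop}\label{prop:density}
Let $\cS\subseteq\Gamma_q\backslash\Gamma$ and $Y\ge1$. Then,
\begin{equation}
\sum_{f\text{ exc.}}Y^{2|t_f|}|f(\cS)|^2\ll\sum_{\substack{\gamma\in\Gamma\\ \|\gamma\|\le4Y}}\frac{\cI_{\cS}(\gamma)}{\|\gamma\|}.
\label{eq:density-general}
\end{equation}
In particular, we have for every $m\in\Z$
\begin{equation}
\sum_{f\text{ exc.}}q^{4|t_f|}|f(i)|^2\ll q^{\eps}\qquad\text{and}\qquad\sum_{f\text{ exc.}}q^{2|t_f|}|f(\cT_m)|^2\ll q^{1+\eps}.
\label{eq:density-special}
\end{equation}
\end{prop}

\begin{proof}
We first bound the area common to two discs of radius $\rho$ whose centres are at distance $\ell$. Move the centres to $ie^{\pm\ell/2}$. A point $x+iy$ of the lower disc satisfies $x^2\le2ye^{\rho-\ell/2}$, and a point of the upper disc satisfies $y\ge e^{\ell/2-\rho}$. The area is therefore at most
$$
\int_{e^{\ell/2-\rho}}^{\infty}2\big(2ye^{\rho-\ell/2}\big)^{1/2}\,\frac{dy}{y^2}\ll e^{\rho-\ell/2},
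$$
and it vanishes for $\ell>2\rho$.

Take $\rho=1+\log Y$ and $\ell=\dist(i,\gamma i)$, so that $e^{\ell}\le\|\gamma\|^2\le2e^{\ell}$. We find that $L_{\rho,\rho}(\gamma)\ll Y/\|\gamma\|$, and that $L_{\rho,\rho}(\gamma)=0$ for $\|\gamma\|>4Y$. For exceptional $f$, we have $h_\rho(t_f)^2\gg Y^{1+2|t_f|}$ by \eqref{eq:h-exc}. Proposition \ref{prop:pretrace} and positivity now give \eqref{eq:density-general}.

If $\cS$ consists of the trivial coset, then $f(\cS)=f(i)$ and $\cI_\cS$ is the indicator function of $\Gamma_q$. We use $Y=q^2$ for this set and $Y=q$ for $\cT_m$. Both bounds in \eqref{eq:density-special} then follow from Corollary \ref{cor:counts}.
\end{proof}

\section{Lattice points in arithmetic progression}\label{sec:AP}

Our aim is to estimate
$$
E(X;m,q)=\sum_{\substack{n\le X\\ n\equiv m\md{q}}}N(n)-6\nu(m;q)X.
$$
From \eqref{eq:divisor} and Lemma \ref{lem:density}, we get the trivial bound
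\begin{equation}
E(X;m,q)\ll X^{\eps}\left(1+\frac Xq\right)+\frac{X}{q^{1-\eps}}.
\label{eq:trivial}
\end{equation}
From now on, suppose that $X\ge10$ and $q^2\le X$. It costs nothing to treat a set $\cM$ of $M$ residue classes modulo $q$ at once. Let $\cT$ be the union of the $\cT_m$ with $m\in\cM$, so that $|\cT|\ll Mq^{1+\eps}$.

Write $X=2\cosh\rho$, so that $\rho\ge2$, and let $X^{-1}\le\delta\le1$. By the triangle inequality,
$$
V_\delta^{-1}L_{\rho-\delta,\delta}(\gamma)\le\mathbf{1}_{\|\gamma\|^2\le X}\le V_\delta^{-1}L_{\rho+\delta,\delta}(\gamma).
$$
We sum this over all $\gamma$ whose coset lies in $\cT$, and apply Proposition \ref{prop:pretrace} with the trivial coset as $\cS$ and with $\cS'=\cT$. This shows that
\begin{equation}
\Sigma^-\le\sum_{m\in\cM}\ \sum_{\substack{n\le X\\ n\equiv m\md{q}}}N(n)\le\Sigma^+,
\label{eq:sandwich}
\end{equation}
where
$$
\Sigma^{\pm}=2\int h^{\pm}(t_f)\overline{f(i)}f(\cT)\,df,\qquad h^{\pm}(t)=V_\delta^{-1}h_{\rho\pm\delta}(t)h_\delta(t).
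$$
We consider the three parts of the spectrum in turn.

\subsection{Constant function}
We have $h^\pm(i/2)=V_{\rho\pm\delta}=\pi X+O(\delta X)$. By \eqref{eq:density} and Lemma \ref{lem:density}, the constant function contributes
\begin{equation}
\frac{2V_{\rho\pm\delta}\,|\cT|}{\frac\pi3[\Gamma:\Gamma_q]}=6X\sum_{m\in\cM}\nu(m;q)+O\left(\frac{\delta MX^{1+\eps}}{q}\right).
\label{eq:constant}
\end{equation}

\subsection{Tempered spectrum}
As $V_\delta\asymp\delta^2$, the bound \eqref{eq:h-upper} gives
$$
h^\pm(t)\ll X^{1/2+\eps}(1+|t|)^{-3/2}(1+\delta|t|)^{-3/2}
$$
for real $t$. We decompose dyadically, and use Cauchy--Schwarz and Proposition \ref{prop:tempered} on each piece. The cusp forms and Eisenstein series with $t_f\in\mathbb{R}$ thus contribute
\begin{equation}
\ll X^{1/2+\eps}|\cT|^{1/2}\sum_{T=1,2,4,\dots}\frac{T^{1/2}}{(1+\delta T)^{3/2}}\ll X^{\eps}\left(\frac{MqX}{\delta}\right)^{1/2}.
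\label{eq:tempered}
\end{equation}

\subsection{Exceptional spectrum}
Let $Y=q$ if $M=1$ and $q^3\le X$, and let $Y=1$ otherwise. In either case, we have $q^2Y\le X$ and
$$
\sum_{f\text{ exc.}}Y^{2|t_f|}|f(\cT)|^2\ll Mq^{1+\eps}.
$$
Indeed, this is \eqref{eq:density-special} in the first case, and it follows from \eqref{eq:density-general} and $\cI_\cT\le|\cT|$ in the second.

For $0\le s\le\frac12$, we have $0\le h_\delta(is)\le h_\delta(i/2)=V_\delta$. Therefore, \eqref{eq:h-exc} and \eqref{eq:KS} show that an exceptional $f$ satisfies
$$
h^\pm(t_f)\ll X^{1/2+|t_f|+\eps}\le X^{1/2+\eps}\left(\frac{X}{q^2Y}\right)^{\vartheta}q^{2|t_f|}\,Y^{|t_f|}.
$$
We attach the factor $q^{2|t_f|}$ to $f(i)$ and the factor $Y^{|t_f|}$ to $f(\cT)$. By Cauchy--Schwarz and the first bound in \eqref{eq:density-special}, the exceptional forms contribute
\begin{equation}
\ll X^{\eps}(MqX)^{1/2}\left(\frac{X}{q^2Y}\right)^{\vartheta}.
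\label{eq:exceptional}
\end{equation}

\subsection{Final bound}
We insert \eqref{eq:constant}, \eqref{eq:tempered}, and \eqref{eq:exceptional} into \eqref{eq:sandwich}. Since $\vartheta\le\frac16$, we arrive at
\begin{equation}
\sum_{m\in\cM}E(X;m,q)\ll X^{\eps}\left(\frac{\delta MX}{q}+\left(\frac{MqX}{\delta}\right)^{1/2}+(MqX)^{1/2}\left(\frac{X}{q^2Y}\right)^{1/6}\right).
\label{eq:final}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:AP}]
If $X<10$ or $q^3>X$, then \eqref{eq:trivial} suffices. Otherwise, take $M=1$, $Y=q$, and $\delta=qX^{-1/3}$ in \eqref{eq:final}. Each of the three terms in the bracket then equals $X^{2/3}$.
\end{proof}

On average over the residue class, the same estimate remains non-trivial for moduli almost as large as $X^{1/2}$.

\begin{thm}
Let $q\in\mathbb{N}$ and $X\ge1$. Then, we have
$$
\sum_{m\md{q}}|E(X;m,q)|\ll q^{2/3}X^{2/3+\eps}.
$$
\end{thm}

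\begin{proof}
The sum is $O(X)$ by \eqref{eq:selberg}, which suffices if $X<10$ or $q^2>X$. Otherwise, apply \eqref{eq:final} separately to the classes with $E>0$ and to those with $E<0$, using $M\le q$, $Y\ge1$, and $\delta=(q^2/X)^{1/3}$.
\end{proof}

\section{Almost primes}\label{sec:sieve}

\subsection{The linear sieve}
Put $g(d)=\nu(0;d)$. By Lemma \ref{lem:density}, we have $0<g(p)<1$ and $g(p)=p^{-1}+O(p^{-2})$, and moreover
$$
\mathfrak{S}=\prod_p(1-g(p))(1-p^{-1})^{-1}.
$$
Let $P(z)$ be the product of the primes below $z$. For a finite sequence $\mathcal{C}=(c_n)$ of non-negative numbers, let $S(\mathcal{C},z)$ be the sum of the $c_n$ with $(n,P(z))=1$.

\begin{prop}[Linear sieve]\label{prop:sieve}
Let $W\ge0$, and write $\sum_{d\mid n}c_n=g(d)W+r_d$ for $d\mid P(D^{1/3})$. Let $\mathcal{R}$ be the sum of $|r_d|$ over those $d$ which are less than $D$. Then, as $D\to\infty$ and uniformly in $\mathcal{C}$,
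\begin{align*}
S(\mathcal{C},D^{1/4})&\ge(2\log3+o(1))\frac{\mathfrak{S}W}{\log D}-\mathcal{R},\\
S(\mathcal{C},z)&\le(2+o(1))\frac{\mathfrak{S}W}{\log D}+\mathcal{R}\qquad\text{for all }z\ge D^{1/3}.
\end{align*}
\end{prop}

\begin{proof}
This is \cite[Thm~1]{Iwa80} in dimension one, with the sifting parameters $s=4$ and $s=3$, combined with Mertens' formula. For the upper bound, note also that $S(\mathcal{C},z)$ is non-increasing in $z$.
\end{proof}

\subsection{Four prime factors}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Fix $\frac14<\theta<\frac13$, and put $D=X^\theta$, $z=D^{1/4}$, and $y=X^{1/4}$. We use Richert's logarithmic weights \cite{Ric69} in the form
$$
w(n)=1-\sum_{\substack{p\mid n\\ z\le p<y}}\left(1-\frac{\log p}{\log y}\right).
$$
Clearly, $w(n)\le1$. Suppose that $n\le X$ is square-free and coprime to $P(z)$. Including the primes $p\ge y$ can only decrease the sum over $p$, so that
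$$
w(n)\le1-\omega(n)+\frac{\log n}{\log y}\le5-\omega(n).
$$
Thus, $w(n)\le0$ unless $\omega(n)\le4$. The integers $n\le X$ that are coprime to $P(z)$ but not square-free number $O(X/z)$. Let $\mathcal{C}=(N(n))_{n\le X}$, and let $\mathcal{C}_p$ be its restriction to the multiples of $p$. In view of \eqref{eq:divisor}, we conclude that
\begin{equation}
\sum_{\substack{n\le X\\ \omega(n)\le4}}\mu^2(n)N(n)\ge S(\mathcal{C},z)-\sum_{z\le p<y}\left(1-\frac{\log p}{\log y}\right)S(\mathcal{C}_p,z)-O\left(\frac{X^{1+\eps}}{z}\right).
\label{eq:weighted}
\end{equation}

We apply the lower bound of Proposition \ref{prop:sieve} to $\mathcal{C}$, with $W=6X$ and level $D$. We apply the upper bound to $\mathcal{C}_p$, with $W=6g(p)X$ and level $D/p\ge X^{\theta-1/4}$. Here, $(D/p)^{1/3}\le z\le p$, so the upper bound is applicable and the moduli $d$ are coprime to $p$. By Theorem \ref{thm:AP}, each remainder is $O(X^{2/3+\eps})$. Their total is $O(DX^{2/3+\eps})$, which is negligible for small $\eps$. By Mertens' theorem and partial summation, the right-hand side of \eqref{eq:weighted} is therefore at least
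$$
(12J(\theta)+o(1))\,\mathfrak{S}\frac{X}{\log X},\qquad\text{where}\quad J(\theta)=\frac{\log3}{\theta}-\int_{\theta/4}^{1/4}\frac{1-4t}{t(\theta-t)}\,dt.
$$
The function $J$ is continuous at $\frac13$, and
$$
J(\tfrac13)=3\log3-\int_{1/12}^{1/4}\left(\frac3t-\frac3{1-3t}\right)dt=\log3.
$$
The theorem follows on letting $\theta$ tend to $\frac13$.
\end{proof}

\subsection{Square-free and prime values}

\begin{proof}[Proof of Corollary \ref{cor:sqfree}]
Write $\mu^2(n)=\sum_{d^2\mid n}\mu(d)$. By \eqref{eq:divisor}, the terms with $d>X^{1/6}$ contribute $O(X^{5/6+\eps})$. By Theorem \ref{thm:AP}, the others contribute
$$
6X\sum_{d\le X^{1/6}}\mu(d)g(d^2)+O(X^{5/6+\eps}).
$$
Since $g(d^2)\ll d^{-2+\eps}$, the sum over $d$ may be completed within the same error. This proves the first claim.

For the second claim, fix $0<\theta<\frac13$ and let $D=X^\theta$. The sum over primes is at most $S(\mathcal{C},D^{1/3})+O(X^{1/9})$. By Proposition \ref{prop:sieve} and Theorem \ref{thm:AP}, this is at most $(12/\theta+o(1))\mathfrak{S}X/\log X$. Once more, we let $\theta$ tend to $\frac13$.
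\end{proof}

\end{document}
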